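# An Eliashberg–Gromov theorem for flat multisymplectic structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every constant-coefficient differential form on $\mathbb R^n$ or $\mathbb T^n$, of any degree, the group of diffeomorphisms preserving it is closed under uniform limits. No bound on derivatives is assumed. The same holds for the condition $D\varphi\in G$, for every real algebraic group $G$. We also prove a local version under an explicit condition on the Lie algebra of $G$. It gives $C^0$-rigidity for a large class of multisymplectic manifolds, which contains the multiphase spaces of field theory and is closed under the Shahbazi–Zambon wedge product. Finally, we prove the $C^0$ flux property for all constant multisymplectic forms on tori.

## 1. Introduction

A closed form $\omega$ is *multisymplectic* if $v\mapsto\iota_v\omega$ is injective. It is *flat* if it has constant coefficients in suitable local charts. Much of the algebra of symplectic geometry extends to multisymplectic forms. There are observables [Ro] and homotopy moment maps [CFRZ], and Shahbazi and Zambon [SZ] showed that both are compatible with the product $(M_a\times M_b,\omega_a\wedge\omega_b)$. Little is known about the symmetry groups themselves [RW].

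Symplectic topology starts from the Eliashberg–Gromov theorem: a diffeomorphism that is a uniform limit of symplectomorphisms is symplectic. We ask whether this survives in higher degree.

**Known results.** Rigidity is elementary for volume forms. It holds for symplectic forms [El, Gr], and powers of symplectic forms reduce to these two cases (cf. [Al]). It also holds for contact structures [MüS], Poisson structures [Jo] and parabolic geometries [FM]. If the derivatives are uniformly bounded, it holds for all forms by weak continuity of minors. I know of no earlier result for general forms, or general linear groups, without such a bound.

A case-by-case treatment is not available, because forms of higher degree have continuous moduli. Their symmetry equations are also very general. For example, a shear $y\mapsto y+u(x)$ preserves $\sum dp_a\wedge dy^j\wedge\eta^a_j$, where the $\eta^a_j$ are constant forms in the $dx$, exactly when $\sum_j du^j\wedge\eta^a_j=0$ for all $a$. Every homogeneous first-order linear system with constant coefficients arises in this way.

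**New results.** A *semialgebraic group* is a subgroup of $GL(V)$ that is a union of components of a real algebraic group. The stabilizer of any family of tensors is an example.

**Theorem A.** *Let $G\subset GL(n,\mathbb R)$ be any semialgebraic group. Let $\varphi_i$ be diffeomorphisms of $\mathbb R^n$, or of $\mathbb T^n$, with $D\varphi_i\in G$ everywhere, converging uniformly to $\varphi$. Then $D\varphi\in G$ wherever $\varphi$ is differentiable with invertible derivative. In particular, the diffeomorphisms preserving any constant-coefficient form or tensor field form a uniformly closed subgroup of the diffeomorphism group.*

The local version uses a condition on the Lie algebra $\mathfrak g$, called *admissibility* and defined in §2.

**Theorem B.** *Let $G$ be semialgebraic with $\mathfrak g$ admissible. Then the conclusion of Theorem A holds for locally uniform limits of smooth maps with derivative in $G$, on any open subset of $\mathbb R^n$.*

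**Theorem C.** *Let $(M,\omega)$ be a flat multisymplectic manifold. Suppose its linear model is a wedge product $\omega_1\wedge\dots\wedge\omega_m$, $m\ge1$, on a direct sum of vector spaces, where each $\omega_j$ is nondegenerate with admissible stabilizer. Then $\mathrm{Diff}(M,\omega)$ is closed in $\mathrm{Diff}(M)$ in the compact-open topology. The stabilizer is admissible in each of these cases:*

1. *it is reductive;*
2. *its identity component is unipotent;*
3. *$\omega_j$ is the canonical form of $\Lambda^kT^*\mathbb R^d$ with $2\le k<d$, or of the multiphase space of a field theory over a base of dimension at least two.*

As in [SZ], a vector field $X$ is *Hamiltonian* if $\iota_X\omega$ is exact. Let $\mathrm{Diff}_0(M,\omega)$ and $\mathrm{Ham}(M,\omega)$ be the groups of endpoints of $\omega$-preserving isotopies and of Hamiltonian isotopies.

**Theorem D.** *Let $\omega$ be any nondegenerate constant form. Every $\omega$-preserving diffeomorphism of $\mathbb R^n$ at bounded distance from the identity preserves Lebesgue measure. Moreover, $\mathrm{Ham}(\mathbb T^n,\omega)$ is $C^0$-closed in $\mathrm{Diff}_0(\mathbb T^n,\omega)$.*

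In degree two, the last statement is the known torus case of the $C^0$ flux conjecture [LMP].

Theorems A and D need no admissibility hypothesis. I do not know whether it can be dropped in Theorem B, and non-flat forms are not treated here.

**Method.** In symplectic geometry one can use the $C^0$-rigidity of the Poisson bracket. This fails for the bracket of observables in higher degree. For $\omega=dx\wedge dy\wedge dz$, the Hamiltonian forms
$$\alpha_N=\tfrac1N(\cos Nz\,dy-\sin Nz\,dx),\qquad \beta_N=-\tfrac1N(\cos Nz\,dx+\sin Nz\,dy)$$
tend to zero, while $\{\alpha_N,\beta_N\}=dz$.

Instead, we make the maps linear along a composition series of $\mathbb R^n$, one factor at a time. Their derivatives may be unbounded, but we keep them within $o(1)$ of $G$. This proves Theorem B. A Liouville theorem then shows that maps of bounded displacement always have their derivatives in an admissible subgroup, which gives Theorem A.

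## 2. Preliminaries

### Admissibility

For a Lie algebra $\mathfrak g\subset\mathfrak{gl}(V)$, the prolongation $\mathfrak g^{(m)}$ is the space of symmetric $(m+1)$-linear maps $T$ with $T(v_1,\dots,v_m,\cdot)\in\mathfrak g$. The algebra has *finite type* if some $\mathfrak g^{(m)}$ vanishes.

We use Cartan's classification, in its real form [Ma, SS]. *An irreducible subalgebra of $\mathfrak{gl}(W)$ of infinite type either commutes with a complex structure on $W$, or is one of*
$$\mathfrak{gl}(W),\quad \mathfrak{sl}(W),\quad \mathfrak{sp}(W),\quad \mathfrak{sp}(W)\oplus\mathbb R.\tag{1}$$

We regard $\mathrm{Hom}(V/A,B)$ as the space of endomorphisms of $V$ that kill $A$ and have image in $B$. For a $\mathfrak g$-invariant subspace $A$, define the ideals
$$\mathfrak p_A=\mathfrak g\cap \mathrm{Hom}(V,A),\qquad \mathfrak k_A=\mathfrak g\cap\mathrm{Hom}(V/A,V),\qquad \mathfrak m_A=\mathfrak p_A\cap\mathfrak k_A .$$

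Let $A\subset B$ be consecutive terms of a composition series of $V$. Put $W=B/A$ and $\mathfrak h=\mathfrak p_B\cap\mathfrak k_A$. Let $\mathfrak g_W$ and $\mathfrak h_W$ be the images of $\mathfrak g$ and $\mathfrak h$ in $\mathfrak{gl}(W)$. Let $\mathfrak q$ be the span of the endomorphisms of $W$ induced by $T(b,\cdot)$, for $T\in\mathfrak g^{(1)}$ and $b\in B$. Both $\mathfrak h_W$ and $\mathfrak q$ are ideals of $\mathfrak g_W$.

Call $W$ **small** if $\mathfrak q$ has finite type or $\mathfrak g_W$ commutes with a complex structure. Otherwise $\mathfrak g_W$ and $\mathfrak q$ both appear in (1), and we call $W$

* **free** if $\mathfrak h_W\supset\mathfrak q$;
* **determined** if there is an invariant $Z\supset B$ with $\mathrm{Hom}(V/Z,B)\subset\mathfrak g$ and $\mathfrak hZ\subset A$.

The algebra $\mathfrak g$ is **admissible** if, for some composition series, every factor is small, free or determined.

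### Standard facts

Let $G$ be semialgebraic and $A$ a $G$-invariant subspace. Put $P_A=\{g\in G:(g-1)V\subset A\}$.

**(F1)** A semialgebraic subgroup of a vector group is a linear subspace. Hence the kernel of $P_A\to GL(A)$ is $1+\mathfrak m_A$. Also $\gamma\mathfrak m_A=\gamma\mathfrak m_A\gamma^{-1}=\mathfrak m_A$ for $\gamma\in P_A$.

**(F2)** Let $\pi$ be the action of a semialgebraic group on a sum of subquotients of $V$. Its image is semialgebraic, hence closed, and $\pi$ has a smooth local section at $1$ over its image. So if $\pi(h)=1+o(1)$, then $h$ is a product, in either order, of an element $1+o(1)$ and an element of $\ker\pi$.

**(F3)** If $g|_A$ is bounded and $h-1$ is $o(1)$ with image in $A$, then $gh=g+o(1)$, even when $g$ is unbounded.

**(F4)** If $D\varphi$ lies in a fixed coset $aG$, then $D\varphi^{-1}D^2\varphi\in\mathfrak g^{(1)}$. Consequently, for constant $v$, the field $X=D\varphi^{-1}v$ satisfies $DX\in\mathfrak g$.

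**(F5)** Suppose local diffeomorphisms of a ball converge uniformly to a linear isomorphism. By degree theory, they are eventually injective on any smaller ball, with the orientation of the limit. The volumes of the images of that ball converge to the volume of its limiting image.

### Symplectic input

We use two theorems.

* *Eliashberg–Gromov* [El, Gr; see McS, §12.2]. If symplectic embeddings of a ball into a symplectic vector space of the same dimension converge uniformly to a linear map, that map is symplectic.
* *Gromov* [Gr]. A closed embedded exact Lagrangian submanifold of the cotangent bundle of a closed manifold meets the zero section.

The next lemma is an application of the standard Lagrangian suspension. Let $(W,\sigma)$ be a symplectic vector space, $\lambda=\frac12\sigma(y,dy)$, and $D\subset W$ a ball centred at $0$.

**Lemma 1.** *Let $f_t:D\to W$, $t\in S^1=\mathbb R/\mathbb Z$, be a smooth loop of symplectic embeddings, all sufficiently $C^0$-close to the inclusion. Define $H_t$ by $d_yH_t=\sigma(\partial_tf,d_yf)$ and $H_t(0)=0$. Then the integral $\mathcal A$ of $\lambda$ over the loop $t\mapsto f_t(0)$ satisfies $|\mathcal A|\le\sup|H|$.*

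*Proof.* Fix a Lagrangian torus $L\subset D$. Identify a neighbourhood of $L$ with a neighbourhood of the zero section of $T^*L$, and let $\lambda_L$ be the canonical primitive of $\sigma$ there. We require the straight-line homotopies from $f_t|_L$ to the inclusion to stay in this neighbourhood.

On $D\times S^1$ the form $f^*\lambda-\lambda+H\,dt$ is closed and cohomologous to $\mathcal A\,dt$. On $L\times S^1$ the closed form $f^*(\lambda_L-\lambda)$ is cohomologous to $-\lambda|_L$. Therefore
$$(p,t)\mapsto\big(f_t(p),\,t,\,H_t(p)-\mathcal A\big)\in T^*L\times T^*S^1$$
is an exact Lagrangian embedding. It meets the zero section, so $H_t(p)=\mathcal A$ somewhere. ∎

**Lemma 2.** *Let $\varepsilon>0$. Let $\kappa$ be a smooth 1-form on a ball with $|\oint_c\kappa|\le\varepsilon\,\mathrm{length}(c)$ for all closed polygons $c$. On any smaller ball there is a smooth function $S$ with $|\kappa-dS|\le3\varepsilon$. If $\kappa$ depends smoothly on parameters, $S$ can be chosen to do so.*

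*Proof.* Let $S_0(x)$ be the infimum of $\int_c\kappa+\varepsilon\,\mathrm{length}(c)$ over polygonal paths from the centre to $x$. It is finite by hypothesis, and
$$\Big|S_0(x')-S_0(x)-\int_{[x,x']}\kappa\Big|\le\varepsilon|x'-x|.$$
So $S_0$ is locally Lipschitz and $|dS_0-\kappa|\le\varepsilon$ almost everywhere. Mollifying gives the bound $2\varepsilon$. The same function gives the bound $3\varepsilon$ for nearby parameters. Patch with a partition of unity in the parameters. ∎

## 3. The induction

**Proposition 3.** *Let $G$ be connected and semialgebraic, with $\mathfrak g$ admissible. Let $\varphi_i$ be smooth maps on a ball about $0$, with $D\varphi_i\in c_iG$ for constants $c_i>0$. If $\varphi_i\to\Lambda\in GL(V)$ uniformly, then there are $g_i\in c_iG$ with $g_i\to\Lambda$.*

This implies Theorem B. Suppose $D\varphi(p)=\Lambda$ is invertible. A diagonal sequence of the maps $v\mapsto(\varphi_i(p+\epsilon v)-\varphi_i(p))/\epsilon$ converges uniformly to $\Lambda$ on a ball. Since $G$ has finitely many components, we may pass to a subsequence and compose with a fixed element of $G$ so that all derivatives lie in the identity component. Now apply the proposition with $c_i=1$.

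We prove Proposition 3 in §§3–6, suppressing the index $i$. The symbol $o(1)$ means uniform convergence to zero on a neighbourhood of the origin that is independent of $i$. We shrink this neighbourhood finitely many times.

Fix a composition series $0=V_0\subset\dots\subset V_r=V$ as in the definition of admissibility. Each $\varphi$ maps cosets of $V_k$ into cosets of $V_k$, so $\Lambda$ preserves $V_k$. We prove the following by induction on $k$.

> **$(S_k)$** There are smooth maps $\Theta=\Lambda+o(1)$ such that $\Theta\equiv\varphi$ mod $V_k$, the map $\Theta-\Lambda$ is constant along $V_k$, and
> $$D\Theta(v)=g(v)+e(v),\qquad g(v)\in cG,\quad e(v)\in\mathrm{Hom}(V,V_k),\quad e=o(1).$$

No regularity in $v$ is required of $g$ or $e$. Statement $(S_0)$ holds with $\Theta=\varphi$, and $(S_r)$ is the proposition.

Assume $(S_{k-1})$. Put $A=V_{k-1}$, $B=V_k$ and $P=P_B$. Choose complements $B=A\oplus W$ and $V=B\oplus U$. For $y\in W$ and $x\in U$ write
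$$\Theta(y,x)=\big(F(y,x),\,f(y,x),\,\psi(x)\big)\in A\oplus W\oplus U .$$
Here $f$ and $\psi$ are components of $\varphi$ itself, and $g|_A=\Lambda|_A+o(1)$.

It suffices to find a smooth map $\Xi(x)=\Lambda x+o(1)$ with $U$-component $\psi$, and elements $\hat g(x)\in g(0,x)P$, such that
$$\hat g|_B=\Lambda|_B+o(1),\qquad \hat g|_U=D\Xi+o(1).\tag{2}$$
Indeed, the map $b+x\mapsto\Lambda b+\Xi(x)$ then satisfies $(S_k)$.

In §§4–5 we multiply $\Theta$ and $g$ on the left by $\Lambda^{-1}$, so that $\Theta\to\mathrm{id}$. We often omit $x$ from the notation, and all estimates are uniform in $x$. The element
$$h(y)=g(0)^{-1}g(y)\in P$$
is unaffected by this normalization, and $h|_A=1+o(1)$. A bar denotes the induced map on $V/A=W\oplus U$.

## 4. Small factors

**Step 1: regularity along $W$.** Let $X=D\varphi^{-1}v$ with $v$ constant, and consider its $W$-component as a function of $y$. By (F4), its derivative lies in $\mathfrak g_W$, and its $(m+1)$-st derivative lies in $\mathfrak q^{(m)}$ for $m\geq1$. So it is holomorphic, or a polynomial of bounded degree.

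In either case the entries of $\bar h(y)^{-1}$ satisfy $\Delta^Np=0$, for a fixed $N$ and a fixed Euclidean metric on $W$. Call such functions polyharmonic. By Pizzetti's mean value formula, they satisfy $p=\rho*p$ for a fixed radial $\rho\in C_c^\infty(W)$ of integral one, whose support can be chosen as small as we like. In particular, a polyharmonic function that is $o(1)$ is $o(1)$ in $C^\infty$ on a smaller ball.

We claim that $f_y=1+o(1)$. In the complex case this follows from Cauchy's estimates. In the polynomial case, put $Y=f_y^{-1}w$ and $\mu=\max(1,\|Y\|)$, using a norm on polynomials of bounded degree. Along integral curves of $Y/\mu$, the map $f$ has velocity $w/\mu$. Since $f\to y$, any subsequential limit of $Y/\mu$ is the constant field $w\lim\mu^{-1}$. If $\mu\to\infty$, this limit would be zero and have norm one. So $\mu$ is bounded and $Y\to w$, proving the claim.

Thus
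$$\bar h(y)^{-1}=\begin{pmatrix}1+o(1)&t(y)\\0&1\end{pmatrix},\qquad t(0)=0,$$
where $t$ is polyharmonic but possibly unbounded.

**Step 2: a factorization.** Let $N_1$ be the group of elements of $P$ that act trivially on $A$ and on $B/A$. It contains the group
$$N_2=(1+\mathfrak m_B)(1+\mathfrak m_A)=1+\mathfrak m_A+\mathfrak m_B.$$
The image of $N_j$ in $GL(V/A)$ is $1+\mathfrak n_j$, for a subspace $\mathfrak n_j\subset\mathrm{Hom}(U,W)$. Let $t_j$ be the orthogonal projection of $t$ to $\mathfrak n_j$.

Fix any $g_0\in g(0)(1+\mathfrak m_A)$. We claim that *if $t=t_j+o(1)$, then*
$$D\Theta(y)=g_0\,\gamma(y)\,\nu(y)+o(1),\tag{3}$$
*where $\gamma(y)\in P$ is $1+o(1)$ in $C^\infty$ as a function of $y$, and $\nu(y)\in N_j$ induces $1-t_j(y)$.*

To see this, note that $(1-t_j)\bar h^{-1}=\bar h^{-1}-t_j$ lies in $\bar P$, is polyharmonic, and is $1+o(1)$. By (F2) it equals $\bar\gamma^{-1}$ for a $\gamma$ as required. Lift $1-t_j$ to $\nu_0\in N_j$. Then $(g_0\gamma\nu_0)^{-1}g(y)$ lies in $P_A$ and is $1+o(1)$ on $A$. By (F1) and (F2) it equals $(1+m)h'$, with $m\in\mathfrak m_A$ and $h'=1+o(1)$ in $P_A$. Put $\nu=\nu_0(1+m)$ and remove $h'$ using (F3). This proves (3).

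Since $h$ is $1+o(1)$ on $A$ and on $B/A$, (F2) gives $h^{-1}\in N_1\gamma'$ with $\gamma'=1+o(1)$ in $P$. Hence $t=t_1+o(1)$, and (3) holds for $j=1$.

**Step 3: passing from $N_1$ to $N_2$.** On $B=A\oplus W$ write
$$g_0=\begin{pmatrix}\Phi_0&\Phi_0K_0\\0&R_0\end{pmatrix},\qquad \gamma=\begin{pmatrix}\Phi&*\\0&*\end{pmatrix},\qquad \nu=\begin{pmatrix}1&K\\0&1\end{pmatrix}.$$
Both $\Phi_0$ and $R_0$ are $1+o(1)$. Let $\pi$ be the orthogonal projection of $\mathrm{Hom}(W,A)$ with kernel $\mathfrak m_A|_W$. Choose $g_0$ in its coset so that $K_0=\pi K_0$.

The map $\nu\mapsto\pi K$ is a homomorphism on $N_1$. It vanishes on $1+\mathfrak m_A$, which is the kernel of $\nu\mapsto\bar\nu$. So $\pi K=\ell(t_1)$ for a fixed linear map $\ell$ on $\mathfrak n_1$. If $\pi K=0$, then $\nu(1-m)$ is trivial on $B$ for some $m\in\mathfrak m_A$, and so $\nu\in N_2$. Thus $\ker\ell\subset\mathfrak n_2$.

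The upper right block of (3) on $B$ gives
$$p(y):=K_0+\ell(t_1(y))=\pi\big((\Phi_0\Phi)^{-1}F_y\big)+o(1)(1+|K_0|).$$
The function $p$ is polyharmonic. Convolve with $\rho$ and integrate by parts. Since $F=o(1)$ and $(\Phi_0\Phi)^{-1}$ is bounded in $C^1$, we get $p=o(1)(1+|K_0|)$.

But $p(0)=K_0$. Therefore $K_0=o(1)$ and $\ell(t_1)=o(1)$. It follows that
$$g_0|_B=1+o(1),\qquad t=t_2+o(1).$$

**Step 4: averaging.** Apply (3) with $j=2$. By (F1) and (F3), applied to $B$,
$$D\Theta(y)\in g_0(1+\mathfrak m_B)+g_0\gamma(y)\,m(y)+o(1),\qquad m(y)\in\mathfrak m_A .$$
Restricting to $W$ gives $m|_W=(g_0\gamma)^{-1}F_y+o(1)$.

Choose a linear map $J:\mathrm{Hom}(W,A)\to\mathfrak m_A$ with $J(m|_W)|_W=m|_W$ for all $m\in\mathfrak m_A$. Then $m-J(m|_W)\in\mathfrak m_B$, so
$$D\Theta(y)\in g_0(1+\mathfrak m_B)+g_0\gamma\,J\big((g_0\gamma)^{-1}F_y\big)+o(1).$$
The first term is an affine space independent of $y$. The second is linear in $F_y$. Its coefficients involve only $g_0\gamma|_A$, so they are bounded in $C^1$ in $y$. Its integral against $\rho$ is therefore $o(1)$.

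Hence $\int\rho\,D\Theta\,dy=\hat g+o(1)$ for some $\hat g\in g_0(1+\mathfrak m_B)$. Then (2) holds with $\Xi(x)=\int\rho(y)\Theta(y,x)\,dy$.

## 5. Determined factors

Let $Z$ be as in the definition, and let $H=\{g\in P:g|_A=1\}$. Since $\mathfrak hZ\subset A$, the group $H$ acts on $Z/A$ through a finite group.

By (F2), $h(y)=\eta(y)\gamma(y)$ with $\eta\in H$ and $\gamma=1+o(1)$ in $P$. The map $\bar h$ is continuous and $\bar h(0)=1$, so $\eta$ acts trivially on $Z/A$. Multiplying $\eta$ on the right by an element of $1+\mathrm{Hom}(V/Z,B)\subset G$, we can make it the identity on a complement of $Z$. The result lies in $1+\mathfrak m_A$ by (F1). So $\eta|_Z=(1+m)|_Z$ for some $m(y)\in\mathfrak m_A$.

Restrict all linear maps and derivatives to $Z$, and put $R_0=f_y(0,x)$. Then
$$\bar h=\begin{pmatrix}R_0^{-1}f_y&R_0^{-1}\big(f_x-f_x(0,x)\big)\\0&1\end{pmatrix}=1+o(1).$$
Integrating the first block in $y$ and using $f=y+o(1)$ gives $R_0=1+o(1)$. So $\tilde y=f(y,x)-f(0,x)=y+o(1)$ can replace $y$ as a coordinate.

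Let $\tilde\Theta$ be $\Theta$ in the new coordinates. The coordinate change has derivative $d\,\tilde h$, where $d=\mathrm{diag}(1,R_0,1)$ and $\tilde h=1_A\oplus\bar h$. The map $\gamma\tilde h^{-1}-1$ is $o(1)$ with image in $A$. By (F3),
$$D\tilde\Theta\cdot d=g(0)(1+m)\gamma\tilde h^{-1}+o(1)=g(0)(1+m)+o(1)\qquad\text{on }Z.$$

Average in $\tilde y$ against an even bump function $\rho$ of integral one, and put $\Xi=\int\rho\,\tilde\Theta\,d\tilde y$. The average of the left side is $1+o(1)$ on $B$, by integration by parts, and equals $D\Xi$ on $U\cap Z$. We obtain $\hat g\in g(0)(1+\mathfrak m_A)$ satisfying (2) on $Z$.

On a complement of $U\cap Z$ in $U$, the difference $D\Xi-\hat g$ has image in $B$. We remove it by multiplying $\hat g$ on the right by an element of $1+\mathrm{Hom}(V/Z,B)$. This proves (2).

## 6. Free factors

In this section we do not normalize $\Lambda$. Its diagonal blocks are $\Lambda_A,\Lambda_W,\Lambda_U$, and we write $\Lambda_{AW}:W\to A$ and $\Lambda_{WU}:U\to W$ for two of the others.

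### The structure of $G$

The kernel of $\mathfrak h\to\mathfrak h_W$ is the unipotent radical of $\mathfrak h$. By the Levi decomposition of algebraic groups, $\mathfrak h_W$ lifts to a subalgebra $\mathfrak l\subset\mathfrak h$ acting completely reducibly on $V$. Choose the complements $W$ and $U$ to be $\mathfrak l$-invariant. Then $\mathfrak l$ kills $A\oplus U$. Its connected group $L\subset G$ is $GL^+(W)$, $SL(W)$, $Sp(W)$ or $\mathbb R_+Sp(W)$. We count $SL_2$ as $Sp$.

The $\mathfrak l$-modules $W$ and $W^*$ do not occur in $\mathfrak{gl}(W)\oplus\mathfrak{gl}(A\oplus U)$. Hence $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$, where $\mathfrak g_0$ preserves $W$ and $A\oplus U$, and
$$\mathfrak g_1\subset\mathrm{Hom}(W,A)\oplus\mathrm{Hom}(U,W).$$
Put $\mathfrak z=[\mathfrak g_1,\mathfrak g_1]\subset\mathfrak g_0\cap\mathrm{Hom}(U,A)$. Then $\mathfrak g_1+\mathfrak z$ is a nilpotent ideal in which $\mathfrak z$ is central. So $G=G_0\exp\mathfrak g_1$, where $G_0$ is the connected group of $\mathfrak g_0$. Every element of $cG$ therefore has the form
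$$a\exp(K+T)=\begin{pmatrix}\Phi&\Phi K&C+\frac12\Phi KT\\0&M&MT\\0&0&\Psi\end{pmatrix},\qquad a=\begin{pmatrix}\Phi&0&C\\0&M&0\\0&0&\Psi\end{pmatrix}\in cG_0,\tag{4}$$
with $K+T\in\mathfrak g_1$. For the element $g(y,x)$ we have $M=f_y$, $MT=f_x$, $\Psi=D\psi$ and $\Phi=\Lambda_A+o(1)$.

We claim that
$$Ms=\Lambda_W+o(1)\quad\text{for some } s=s(y,x)\in L.\tag{5}$$
We have $M\in\mathbb R_+L$, and we first check that $\Lambda_W\in\mathbb R_+L$. If $\mathbb R_+L=GL^+(W)$, this is (F5). Otherwise $f(\cdot,x)$ is conformally symplectic in dimension at least four, so its conformal factor is independent of $y$. That factor converges by (F5), and the Eliashberg–Gromov theorem applies.

This proves (5) when $L$ contains the positive scalars. If it does not, then $\mathfrak q\subset\mathfrak h_W$ is traceless, and $\det M$ is independent of $y$ by (F4). Then $\det M=\det\Lambda_W+o(1)$ by (F5), which again gives (5).

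### The case $L\ne Sp(W)$

Here $W$ and $W^*$ are absolutely irreducible and not isomorphic. So
$$\mathfrak g_1=\mathrm{Hom}(W,E)\oplus\big(\mathfrak g\cap\mathrm{Hom}(U,W)\big)$$
for an invariant subspace $E\subset A$. Since $F_y=\Phi K+o(1)$, integration in $y$ gives $\Lambda_{AW}\in\mathrm{Hom}(W,E)$.

At $y=0$ choose $K'\in\mathrm{Hom}(W,E)$ with $\Phi(K+K')s=\Lambda_{AW}$. Then $\hat g=g(0,x)(1+K')s$ and $\Xi=\Theta(0,\cdot)$ satisfy (2).

### The case $L=Sp(W,\sigma)$

Now $K$ and $T$ may be coupled. There is a subspace $R\subset A\oplus U^*$ such that $\mathfrak g_1$ is spanned by the maps
$$v\otimes\sigma(w,\cdot)+w\otimes\xi,\qquad w\in W,\ (v,\xi)\in R.$$
Let $E$ be the projection of $R$ to $A$. Define subspaces $Z_0\subset Z\subset U$ by
$$Z=(R\cap U^*)^\perp,\qquad Z_0=(\mathrm{pr}_{U^*}R)^\perp.$$
Setting $\langle v,u\rangle=\xi(u)$ for $(v,\xi)\in R$ defines a pairing $E\times Z\to\mathbb R$. Its kernels are $R\cap A$ and $Z_0$. We have $K+T\in\mathfrak g_1$ exactly when
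$$KW\subset E,\qquad TZ_0=0,\qquad\langle Kw,u\rangle=\sigma(Tu,w)\quad(w\in W,\ u\in Z).\tag{6}$$

The space $\mathfrak z$ is spanned by the maps $v\otimes\xi'+v'\otimes\xi$ with $(v,\xi),(v',\xi')\in R$. These include $(R\cap A)\otimes Z_0^\perp$ and $E\otimes Z^\perp$. Modulo these two spaces they give all symmetric forms on $Z/Z_0$. So
$$\mathfrak z=\{C'\in\mathrm{Hom}(U/Z_0,E):\ \langle C'u,u'\rangle\text{ is symmetric on }Z\}.\tag{7}$$

Since $a$ normalizes $\mathfrak g_1$, the map $\Phi$ preserves $E$, the map $\Psi$ preserves $Z$ and $Z_0$, and
$$\langle\Phi v,\Psi u\rangle=\mu\langle v,u\rangle,\qquad\text{where } M^*\sigma=\mu\sigma.\tag{8}$$
By the proof of (5), $\mu$ is independent of $y$ and tends to a positive constant. By (8), the map induced by $\Psi$ on $Z/Z_0$ converges uniformly to a constant. As $\psi\to\Lambda_U$, this limit is the map induced by $\Lambda_U$.

**The off-diagonal blocks of $\Lambda$.** Let $F^0$ be the $A$-component of $\varphi(y+x)$. Apply (4), (6) and (8) to $D\varphi$ itself. For $u\in Z$, the function
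$$H_u(y,x)=\big\langle F^0(y,x)-F^0(0,x),\,\Psi u\big\rangle$$
is well defined and satisfies $d_yH_u=\sigma(f_xu,d_yf)$. Applying $d_y$ shows that $\mu$ is constant along $Z$. It follows that the map
$$(y,t,\tau)\mapsto\big(f(y,tu),\ t,\ \mu\tau+H_u(y,tu)\big)$$
multiplies $\sigma+d\tau\wedge dt$ by the constant $\mu$. These maps converge uniformly to a linear isomorphism. The Eliashberg–Gromov theorem gives
$$\langle\Lambda_{AW}w,\Lambda_Uu\rangle=\sigma(\Lambda_{WU}u,\Lambda_Ww).$$
The first two conditions in (6) pass to the limit by integration. Hence $X=\Lambda_A^{-1}\Lambda_{AW}+\Lambda_W^{-1}\Lambda_{WU}$ lies in $\mathfrak g_1$.

Precomposing all maps with the fixed element $\exp(-X)\in G$ does not affect the truth of $(S_{k-1})$ or $(S_k)$. So we may assume $\Lambda_{AW}=0$ and $\Lambda_{WU}=0$. Then $f=\Lambda_Wy+o(1)$ and $H_u=o(1)|u|$.

**Removing the quadratic term $KT$.** The form $\kappa=f(0,\cdot)^*\lambda$ descends to $U/Z_0$. Take a closed polygon in a coset of $Z$, parametrized smoothly by $S^1$ with speed at most twice its length. Apply Lemma 1 to the maps $f(\cdot,x)$ along this loop, after composing with $\Lambda_W^{-1}$ and a scalar $1+o(1)$ to make them symplectic. This gives
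$$\Big|\oint\kappa\Big|\le o(1)\cdot\text{length}.$$
By Lemma 2 there is a smooth 1-form $\vartheta=o(1)$ along the cosets of $Z/Z_0$ in $U/Z_0$, with $d\vartheta=d\kappa$ on each coset.

Choose a smooth map $\theta:U/Z_0\to E$ with $\theta=o(1)$ and $\langle\theta,\Psi u\rangle=\vartheta(u)$ for $u\in Z$. Work at $y=0$, and let $u,u'\in Z$. The symmetry of $D^2\psi$ gives
$$\langle D\theta\,u,\Psi u'\rangle-\langle D\theta\,u',\Psi u\rangle=\sigma(f_xu,f_xu').$$
On the other hand, (6) and (8) give
$$\langle\Phi KTu,\Psi u'\rangle=-\sigma(f_xu,f_xu').$$
By (7) and (8), $C'=\Phi^{-1}D\theta+\frac12KT$ lies in $\mathfrak z$. Put
$$\hat g=a\,s\,(1+C'),\qquad \Xi(x)=\big(F(0,x)+\theta(x),\,0,\,\psi(x)\big).$$
Then $\hat g|_B=\Lambda|_B+o(1)$ by (5), and
$$\hat g|_U=\big(C+\tfrac12\Phi KT+D\theta,\ 0,\ \Psi\big)=D\Xi+o(1).$$
This is (2). Proposition 3 and Theorem B are proved. ∎

## 7. A Liouville theorem, and proofs of Theorems A and D

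Let $\mathcal F$ be a family of local diffeomorphisms $\varphi:V\to V$, each with $\varphi-\mathrm{id}$ bounded. Let $G(\mathcal F)$ be the smallest semialgebraic group containing all $D\varphi(0)^{-1}D\varphi(v)$, for $\varphi\in\mathcal F$ and $v\in V$. It exists by the descending chain condition, and it is connected because $V$ is. A related group, for compactly supported maps, appears in [Bu].

**Proposition 4.** *For $G=G(\mathcal F)$, every composition factor satisfies $\mathfrak h_W=\mathfrak g_W$. In particular $\mathfrak g$ is admissible. Moreover, $D\varphi\in G$ everywhere, for all $\varphi\in\mathcal F$.*

*Proof.* We use induction on $\dim V$. Let $A$ be a proper invariant subspace and $\varphi\in\mathcal F$. For $u\in A$, the vector $\varphi(tu)-\varphi(0)$ lies in $D\varphi(0)A$ and equals $tu+O(1)$. Letting $t\to\infty$ gives $D\varphi(0)A=A$. So $\varphi$ maps cosets of $A$ into cosets of $A$.

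For fixed $v$, the map $u\mapsto\varphi(v+u)-\varphi(v)$ of $A$ has bounded displacement. The map induced by $D\varphi$ on $V/A$ is constant along $v+A$, so
$$D\varphi(v)^{-1}D\varphi(v+u)\in P_A.$$
The induction hypothesis gives $D\varphi(v)|_A\in P_A|_A$. By minimality of $G$, we get $G|_A=P_A|_A$. That is,
$$\mathfrak g=\mathfrak p_A+\mathfrak k_A .$$
This identity is trivially true for $A=V$ as well.

Now let $A\subset B$ be consecutive terms of a composition series. The identity for $B$ shows that $\mathfrak p_B$ maps onto $\mathfrak g_W$. The identity for $A$ gives $\mathfrak p_B=\mathfrak p_A+\mathfrak h$, and $\mathfrak p_A$ acts trivially on $W$. Hence $\mathfrak h_W=\mathfrak g_W$, so every factor is small or free.

Finally, the maps $v\mapsto D\varphi(0)^{-1}\varphi(jv)/j$ have derivative in $G$ and converge uniformly to $D\varphi(0)^{-1}$ as $j\to\infty$. Theorem B gives $D\varphi(0)\in G$. ∎

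**Proof of Theorem A.** A uniformly convergent sequence on the torus lifts to one on $\mathbb R^n$, so we work on $\mathbb R^n$. After discarding finitely many terms, the maps $\chi_i=\varphi_i\circ\varphi_1^{-1}$ have bounded displacement. The group $G'=G(\{\chi_i\})$ is contained in $G$. By Proposition 4, its Lie algebra is admissible and it contains every $D\chi_i(v)$. Apply Theorem B to $G'$ and $\chi_i\to\varphi\circ\varphi_1^{-1}$. ∎

**Proof of Theorem D.** Let $\varphi$ preserve $\omega$ and have bounded displacement. The group $G=G(\{\varphi\})$ fixes $\omega$. By Proposition 4, it suffices to show that $\mathfrak g$ is traceless on each composition factor $W$.

Suppose not. The algebra $\mathfrak h_W=\mathfrak g_W$ is irreducible, hence reductive. So it has a central element of nonzero trace, which acts as a real or complex scalar with real part $a\neq0$. Lift this element to $\mathfrak h$ and take the hyperbolic part of its real Jordan decomposition. This part lies in $\mathfrak h$, because $\mathfrak h$ is algebraic. It equals $a$ times a projection onto a complement $W'$ of $A$ in $B$.

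A projection onto $W'$ annihilates $\omega$ only if $\iota_w\omega=0$ for all $w\in W'$. This contradicts nondegeneracy. Thus $\det D\varphi=1$.

Now let $\varphi_t$ be an $\omega$-preserving isotopy of $\mathbb T^n$ starting at the identity, with generator $X_t$ and lift $\tilde\varphi_t$. Put $m(t)=\int_{\mathbb T^n}(\tilde\varphi_t-\mathrm{id})$. Since $\varphi_t$ preserves volume, $m'(t)$ is the mean $\bar X_t$ of $X_t$. Averaging over translations gives $[\iota_{X_t}\omega]=[\iota_{\bar X_t}\omega]$. So $X_t$ is Hamiltonian exactly when $m'(t)=0$.

In particular, $\varphi_t-m(t)$ is always a Hamiltonian isotopy. Therefore $\mathrm{Ham}(\mathbb T^n,\omega)$ is the zero set of the mean displacement map $\mathrm{Diff}_0(\mathbb T^n,\omega)\to\mathbb T^n$. This map is $C^0$-continuous. ∎

## 8. Wedge products and examples: proof of Theorem C

Call a nondegenerate constant form $\omega$ *rigid* if it has the following property. Whenever $\varphi_i^*\omega=c_i\omega$ with constants $c_i\ne0$, and $\varphi_i\to\Lambda\in GL(V)$ uniformly near $0$, we have $c_i\omega\to\Lambda^*\omega$.

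By the rescaling argument of §3, $\mathrm{Diff}(M,\omega)$ is closed for any manifold locally modelled on a rigid form.

A $k$-form with admissible stabilizer is rigid. Indeed, $|c_i|^{-1/k}D\varphi_i$ lies in one of the finitely many components of $\{g:g^*\omega=\pm\omega\}$. We treat each component separately, compose with a fixed linear map, and apply Proposition 3.

**Proposition 5.** *If $\alpha$ and $\beta$ are rigid forms on $V_1$ and $V_2$, then $\alpha\wedge\beta$ is rigid on $V_1\oplus V_2$.*

*Proof.* For a nondegenerate $\omega$, put $\mathcal D(\omega)=\{\xi\in V^*:\xi\wedge\omega=0\}$. We can write $\omega=\eta\wedge\omega'$, where $\eta$ is the product of a basis of $\mathcal D(\omega)$, and $\omega'$ is a nondegenerate form on $\mathcal D(\omega)^\perp$ with $\mathcal D(\omega')=0$. We allow $\omega'$ to be a constant on the zero space.

We first show that $\omega$ is rigid if and only if $\omega'$ is. For the forward direction, use the maps $\varphi_i\times\mathrm{id}$. Conversely, suppose $\varphi_i^*\omega=c_i\omega$. Then $D\varphi_i$ preserves $\mathcal D(\omega)^\perp$, so $\varphi_i(z,x)=(\chi_i(z,x),\psi_i(x))$ with $z\in\mathcal D(\omega)^\perp$, and
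$$\chi_i(\cdot,x)^*\omega'=\frac{c_i}{\det D\psi_i(x)}\,\omega'.$$
Apply rigidity of $\omega'$ along arbitrary sequences $x_i$. It shows that this factor converges uniformly to the nonzero factor by which $\Lambda$ scales $\omega'$. Then (F5), applied to $\psi_i$, gives $c_i\omega\to\Lambda^*\omega$.

We may therefore assume $\mathcal D(\alpha)=0$ and $\mathcal D(\beta)=0$, which implies $\mathcal D(\alpha\wedge\beta)=0$. Suppose $X\in\mathfrak{gl}(V_1\oplus V_2)$ preserves the line of $\alpha\wedge\beta$. Write its block $V_2\to V_1$ as $\sum v_j\otimes\xi^j$ with the $v_j$ independent. Comparing bidegrees gives
$$\sum\iota_{v_j}\alpha\wedge\xi^j\wedge\beta=0.$$
The forms $\iota_{v_j}\alpha$ are independent, so $\xi^j\wedge\beta=0$ and $\xi^j=0$. The other off-diagonal block vanishes in the same way. The diagonal blocks then preserve the lines of $\alpha$ and $\beta$.

After reducing to the identity component as before, $\varphi_i=\varphi_i'\times\varphi_i''$, where the factors multiply $\alpha$ and $\beta$ by functions $c_i'$ and $c_i''$. Since $dc_i'\wedge\alpha=0$, the function $c_i'$ is constant, and likewise $c_i''$. Now apply rigidity to each factor. ∎

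It remains to check the three cases listed in Theorem C.

**1. Reductive stabilizer.** Write $V=\bigoplus W_j$ with the $W_j$ irreducible. For $T\in\mathfrak g^{(1)}$ and $j\ne l$, symmetry gives $T(W_j,W_l)\subset W_j\cap W_l=0$. So for $w\in W_j$, the element $T(w,\cdot)$ of $\mathfrak g$ acts only on $W_j$. Hence $\mathfrak q\subset\mathfrak h_W$ for every factor, and every factor is small or free.

**2. Unipotent stabilizer.** Every $\mathfrak g_W$ vanishes, so every factor is small.

**3. Multicotangent and multiphase spaces.** Here $V=Q\oplus\Pi$ with $\Pi\subset\Lambda^kQ^*$, and $\omega=\sum dp_j\wedge\beta^j$ for a basis $\beta^j$ of $\Pi$ consisting of coordinate monomials (see [RW]). In the first case $\Pi=\Lambda^kQ^*$. In the second, $\Pi$ is spanned by $d^kx$ and the forms $dy^a\wedge\iota_{\partial_\mu}d^kx$, with $k\ge2$ and at least one field $y^a$.

In both cases $\dim\iota_u\Pi\ge2$ for every nonzero $u\in Q$. So $\iota_v\omega$ is not decomposable when $v\notin\Pi$. On the other hand, $\Pi$ is spanned by vectors $v$ for which it is decomposable. Hence $\Pi$ is invariant, and we choose a composition series through it. For $X\in\mathfrak g$, the equation $X\cdot\omega=0$ shows that $X|_\Pi$ is the natural action on forms of the induced map $X_Q$ on $V/\Pi=Q$.

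For a factor inside $\Pi$, each $T(b,\cdot)$ has image in $\Pi$. It therefore induces zero on $Q$ and on $\Pi$. So $\mathfrak q=0$ and the factor is small.

For a factor above $\Pi$, any $X\in\mathfrak h$ kills $\Pi$, so $X_Q$ annihilates all the monomials $\beta^j$. It then preserves the span of the factors of each monomial. Every coordinate line of $Q^*$ is an intersection of such spans, so $X_Q$ is diagonal. Since all the $\beta^j$ have weight zero, its diagonal entries vanish. Thus $\mathfrak hV\subset\Pi\subset A$, and the factor is small or determined with $Z=V$.

This completes the proof of Theorem C. ∎
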